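\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{examplepf}[lemma]{Example}
\newtheorem{claim}{Claim}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tin}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ji}{Ji}
\DeclareMathOperator{\Mi}{Mi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
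\newcommand{\sM}{\mathsf{M}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\OSD}{\textup{(OSD)}}

\title{Sublattices of completed posets of regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dedekind-MacNeille completion of the poset of regions of a central
hyperplane arrangement in~$\RR^d$ is a finite ortholattice. We prove that the
universal theory of these ortholattices is decidable, and that it is
axiomatized by a single quasi-identity: if $x\leq y^\perp$ and
$x\vee z=y\vee z$, then $x\leq z$. A finite ortholattice embeds into such a
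completion iff it satisfies that quasi-identity. In the language of lattices,
\begin{itemize}
\item[---] Every finite lattice embeds into such a completion, with its elements
represented by regions. No fixed dimension is sufficient.
\item[---] Dimension five is sufficient for all finite semidistributive lattices.
\item[---] The completions arising in~$\RR^d$ satisfy a common nontrivial
identity iff $d\leq3$.
\end{itemize}
This solves all parts of a problem of Santocanale and Wehrung.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Once a base region~$B$ has been chosen, the regions of a central hyperplane
arrangement~$\cH$ in~$\RR^d$ can be ordered by comparing the sets of hyperplanes
that separate them from~$B$ (Edelman~\cite{Edel}). For a reflection arrangement,
the resulting poset $\Pos(\cH,B)$ is the weak order on a finite Coxeter group.
In general it need not be a lattice (Bj\"orner, Edelman, and
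Ziegler~\cite{BEZ}), and when it is one, it need not be semidistributive
(Reading~\cite{Read}).

Santocanale and Wehrung~\cite{SW} identified the Dedekind-MacNeille completion
of $\Pos(\cH,B)$ with the ortholattice of regular closed subsets of a finite
convex geometry, and they deduced that it is pseudocomplemented. We shall call
these ortholattices \emph{completed posets of regions}. Problem~1 of~\cite{SW}
asks whether they satisfy a nontrivial lattice identity, or a nontrivial lattice
quasi-identity, either in general or for fixed~$d$. That paper leaves undecided
even its quasi-identity $(\mathrm{RSD}_1)$, a weak form of semidistributivity
that excludes the lattice~$\sM_3$.

We answer these four questions. We also determine all the universal laws of
completed posets of regions in the richer language of ortholattices, where the
orthocomplementation extends the antipodal map. Say that an ortholattice is
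\emph{orthogonally semidistributive} if it satisfies
\begin{equation}\tag{OSD}
 \bigl(x\leq y^\perp\text{ and }x\vee z=y\vee z\bigr)
 \ \Longrightarrow\ x\leq z\,.
\end{equation}
For finite ortholattices this is strictly stronger than being
pseudocomplemented. When the dimension is unrestricted, we prove the following.

\begin{itemize}
\item[---] A finite ortholattice embeds into a completed poset of regions iff it
satisfies \OSD. Replacing arrangements by arbitrary finite convex geometries
yields the same class (cf. Corollary~\ref{C:Finite}).

\item[---] A universal sentence holds in all completed posets of regions iff it
follows from \OSD\ and the ortholattice axioms. This property of a sentence is
decidable (cf. Corollary~\ref{C:Universal}).

\item[---] Every finite lattice is a sublattice of an interval of a poset of
regions, the interval being itself a lattice. A zero-preserving embedding into a
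completed poset of regions exists iff the given lattice is pseudocomplemented
(cf. Theorem~\ref{T:Regions}). No nontrivial lattice quasi-identity holds in all
completed posets of regions (cf. Corollary~\ref{C:NoQI}).
\end{itemize}

For arrangements in~$\RR^d$ with~$d$ fixed, the picture is different.

\begin{itemize}
\item[---] There is a nontrivial lattice quasi-identity for each~$d$
(cf. Theorem~\ref{T:Mn}).

\item[---] Nevertheless, every finite semidistributive lattice embeds into the
completed poset of regions of an arrangement in~$\RR^5$
(cf. Theorem~\ref{T:Five}).

\item[---] There is no nontrivial lattice identity for $d\geq4$
(cf. Theorem~\ref{T:Four}), while there is one for $d\leq3$
(cf. Theorem~\ref{T:Three}).
\end{itemize}

The closest earlier work is again due to Santocanale and Wehrung~\cite{SW18}.
They found a nontrivial identity valid in the weak orders on all finite
symmetric groups. They also proved that no nontrivial identity holds in all
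extended permutohedra on arbitrary, possibly infinite, posets; for a finite
poset, the extended permutohedron is the completed poset of regions of a graphic
arrangement. Our first two results are analogues, for regular closed sets, of
the theorems of Adaricheva, Gorbunov, and Tumanov~\cite{AGT} that relate
join-semidistributivity to lattices of \emph{closed} sets of convex geometries.
In fixed dimension the analogy breaks down, because lattices of convex sets
satisfy nontrivial identities in every dimension (Huhn~\cite{Huhn},
Bergman~\cite{Berg}).

Several of our tools have precedents. Anti-orthogonal subsets of an orthoposet
were used as points by Mayet and by Katrno\v{s}ka (see
\cite[Proposition~3.8]{SW}). Enforcing each rule of a convex geometry by an
auxiliary vector is the idea behind the affine representation theorem of
Kashiwabara, Nakamura, and Okamoto~\cite{KNO}. The two orderings of
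Section~\ref{S:Five} come from Urquhart~\cite{Urq} and from Reading, Speyer, and
Thomas~\cite{RST}. Unfolding join-covers along a tree, as we do in
Section~\ref{S:Four}, goes back at least to Wehrung and Semenova~\cite{WS}.

\section{Basic concepts}\label{S:Basic}

Our reference for lattices is Freese, Je\v{z}ek, and Nation~\cite{FJN}. We write
$\Ji L$ and $\Mi L$ for the sets of join-irreducible and of meet-irreducible
elements of~$L$. An identity or a quasi-identity is \emph{nontrivial} if some
lattice fails it. A finite lattice is pseudocomplemented iff its atoms are
join-prime. The parallel sum $K\parallel L$ is the disjoint union of~$K$ and~$L$
with new bounds adjoined. Elements $x,y$ of an ortholattice are
\emph{orthogonal} if $x\leq y^\perp$. A subset is \emph{anti-orthogonal} if it
has no two (possibly equal) orthogonal elements.

Let~$\gf$ be a closure operator on a set~$P$, with $\gf(\es)=\es$. Complements
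of closed sets are \emph{open}, and $\tin\bx$ denotes the largest open subset
of~$\bx$. A set is \emph{regular closed} if it is the closure of an open set.
By \cite[Section~3]{SW}, these sets form an ortholattice $\Reg(P,\gf)$, in which
\[
 \bx\vee\by=\gf(\bx\cup\by)\,,\quad
 \bx\wedge\by=\gf\bigl(\tin(\bx\cap\by)\bigr)\,,\quad
 \bx^\perp=\gf(P\setminus\bx)=P\setminus\tin\bx\,.
\]
We shall often use that an open set contained in both~$\bx$ and~$\by$ is
contained in $\bx\wedge\by$, and that an open set disjoint from a set is
disjoint from its closure.

The set of \emph{extreme points} of a closed set~$\bx$ is
$\partial\bx=\setm{p\in\bx}{p\notin\gf(\bx\setminus\set{p})}$. It is contained
in every set with closure~$\bx$. A finite closure space is a \emph{convex
geometry} iff $\bx=\gf(\partial\bx)$ for each closed~$\bx$ (Edelman and Jamison
\cite[Theorem~2.1]{EJ}).

\begin{definition}
A \emph{configuration} in~$\RR^d$ is a finite family~$E$ of vectors of~$\RR^d$
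on all of which some linear form is positive. For $\bx\subseteq E$, we denote by
$\cl\bx$ the set of all members of~$E$ that are nonnegative linear combinations
of members of~$\bx$, and we set $\Reg E=\Reg(E,\cl)$. The \emph{cap} of a linear
form~$f$ is the set $\setm{e\in E}{f(e)>0}$.
\end{definition}

Every cap is closed and open. By Farkas' Lemma, the open sets are exactly the
unions of caps. Proportional members of~$E$ belong to the same closed sets, so
identifying them does not affect $\Reg E$. After doing this and rescaling, we
may view~$E$ as a finite subset of an affine space of dimension $d-1$, with
$\cl\bx=E\cap\conv\bx$. This is a convex geometry.

The members of~$E$ define a central arrangement~$\cH$ in the dual space, with
base region~$B$ consisting of the forms that are negative on~$E$. Its regions
correspond to the caps, ordered by inclusion. By \cite[Theorem~6.2 and
Remark~6.6]{SW}, $\Reg E$ is the Dedekind-MacNeille completion of
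$\Pos(\cH,B)$, and \emph{the completed posets of regions of central arrangements
in~$\RR^d$ are exactly the $\Reg E$, for configurations~$E$ in~$\RR^d$}. We
allow~$E$ to be empty.

All our embeddings will be obtained from the following lemma.

\begin{lemma}\label{L:Emb}
Let~$S$ be a subset of a lattice, and let~$\bu_a$ and~$\bv_a$, for $a\in S$, be
open subsets of a configuration~$E$. Suppose that for all $a,b\in S$,
\begin{enumerate}
\item $\bu_a\cap\bv_b=\es$ iff $a\leq b$;
\item $E\setminus\bv_{a\vee b}\subseteq\cl(\bu_a\cup\bu_b)$ if $a\vee b\in S$;
\item $E\setminus\bu_{a\wedge b}\subseteq\cl(\bv_a\cup\bv_b)$ if $a\wedge b\in S$.
\end{enumerate}
Then $\eta\colon a\mapsto\cl\bu_a$ is an order-embedding of~$S$ into $\Reg E$,
preserving the binary joins and meets that belong to~$S$. Furthermore,
$\eta(a)=E\setminus\bv_a$ and $\eta(a)^\perp=\cl\bv_a$.
\end{lemma}

\begin{proof}
By~(i), the closed set $E\setminus\bv_{a\vee b}$ contains $\bu_a\cup\bu_b$, so
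equality holds in~(ii). Likewise, equality holds in~(iii). Taking $a=b$ in~(ii),
we get the formulas for $\eta(a)$ and $\eta(a)^\perp$. Now~(i) says that~$\eta$
is an order-embedding and~(ii) says that it preserves joins. Finally, (iii)
yields $\cl\bv_{a\wedge b}=E\setminus\bu_{a\wedge b}=\cl(\bv_a\cup\bv_b)$, that
is, $\eta(a\wedge b)^\perp=\eta(a)^\perp\vee\eta(b)^\perp$.
\end{proof}

\section{A quasi-identity for regular closed subsets of convex geometries}
\label{S:OSD}

Orthogonal elements meet to zero, so every join-semidistributive ortholattice
satisfies \OSD. Lattices of regular closed sets need not be
join-semidistributive, but they retain this special case of that law.

\begin{proposition}\label{P:OSD}
The ortholattice $\Reg(P,\gf)$ satisfies \OSD, for every finite convex geometry
$(P,\gf)$.
\end{proposition}

\begin{proof}
Let $\bx\subseteq\by^\perp$ and $\ba=\bx\vee\bz=\by\vee\bz$. Then~$\ba$ is the
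closure of both $\bx\cup\bz$ and $(\tin\by)\cup\bz$, so each of these sets
contains~$\partial\ba$. Since $\bx\cap\tin\by=\es$, it follows that
$\partial\ba\subseteq\bz$. Hence $\bx\subseteq\ba=\gf(\partial\ba)\subseteq\bz$.
\end{proof}

This implies that $\Reg(P,\gf)$ is pseudocomplemented, as proved in~\cite{SW}.
Indeed, let~$p$ be an atom in an ortholattice satisfying \OSD. For any
element~$c$, one of~$c$ and~$c^\perp$ lies below the coatom~$p^\perp$, so either
$p\leq c$ or $p\leq c^\perp$. Thus $p\nleq a$ and $p\nleq b$ imply
$p\leq(a\vee b)^\perp$, and~$p$ is join-prime. The converse implication fails.

\begin{examplepf}
A finite pseudocomplemented ortholattice that does not satisfy \OSD.
\end{examplepf}

\begin{proof}
Let $P=\set{a,b,c,p,q}$. Set $\gf(\bx)=\bx\cup\set{p,q}$ if~$\bx$ properly
contains $\set{a,b}$, and $\gf(\bx)=\bx$ otherwise. Then $P=\gf(\partial P)$,
which implies that $\Reg(P,\gf)$ is pseudocomplemented
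\cite[Proposition~3.9]{SW}. The sets $\bx=\set{a,p}$, $\by=\set{b,q}$, and
$\bz=\set{a,b}$ are closed and open. The first two are orthogonal, and
$\bx\vee\bz=\by\vee\bz=\set{a,b,p,q}$.
\end{proof}

\section{From orthogonal semidistributivity to hyperplane arrangements}
\label{S:Ortho}

This section is devoted to a converse of Proposition~\ref{P:OSD}. The
ortholattice~$L$ below is not assumed to be finite.

\begin{theorem}\label{T:Ortho}
Let~$L$ be an ortholattice satisfying \OSD, and let~$S$ be a finite subset
of~$L$ containing~$0$ and closed under~$\perp$. Then there are a
configuration~$E$ and an order-embedding $\eta\colon S\to\Reg E$ that
preserves~$0$, $1$, $\perp$, and the binary joins and meets that belong to~$S$.
\end{theorem}

\begin{proof}
If $0=1$, take $E=\es$. Otherwise, let~$D$ be the finite poset of all joins of
elements of~$S$, and let~$C$ be the set of all pairs $(m,d)$ such that~$d$
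covers~$m$ in~$D$. To each $e=(m,d)\in C$ we attach the upper subset
\[
 U_e=\setm{c\in L}{c^\perp\leq m}\cup
 \setm{c\in L}{(\exists x\in D)(x\leq c\wedge d\text{ and }x\nleq m)}
\]
of~$L$. Observe that $1\in U_e$.

\begin{claim}\label{Cl:Anti}
The set $U_e$ is anti-orthogonal.
\end{claim}

\begin{cproof}
Suppose that $c,c'\in U_e$ are orthogonal. Assume first that $c^\perp\leq m$.
Then $c'\leq m$, so~$c'$ does not belong to the second set in the definition
of~$U_e$. Hence $(c')^\perp\leq m$, so $m=1$, a contradiction. By symmetry,
both~$c$ and~$c'$ belong to the second set, say with witnesses~$x$ and~$x'$.
These are orthogonal, and $x\vee m=x'\vee m=d$ because~$d$ covers~$m$ in~$D$.
This contradicts \OSD.
\end{cproof}

For $c\in S$, a \emph{descent} for~$c$ is a sequence of elements
$e_i=(d_i,d_{i-1})$ of~$C$, for $1\leq i\leq r$, with $d_0=1$ and
$d_r=c^\perp$. Descents exist because~$D$ is finite.

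\begin{claim}\label{Cl:Descent}
With this notation, $c\in U_{e_i}$ for each~$i$. If $a\in S$ and $a\nleq d_i$,
then $a\in U_{e_k}$ for some $k\leq i$.
\end{claim}

\begin{cproof}
The first statement holds because $c^\perp\leq d_i$. For the second, take the
least~$k$ with $a\nleq d_k$. Then $a\leq d_{k-1}$, so $x=a$ witnesses
$a\in U_{e_k}$.
\end{cproof}

A \emph{task} is a triple $\tau=(e,a,b)\in C\times S\times S$ such that none
of~$a$, $b$, and $(a\vee b)^\perp$ belongs to~$U_e$. For such a task, set
\[
 Q_\tau=\setm{q\in C}{a\in U_q\text{ or }b\in U_q}\,.
\]
As $1\in U_e$, one of~$a$ and~$b$ is nonzero. Choose a coatom~$m_\tau$ of~$D$
above the orthocomplement of that element, and set $U_\tau=U_{(m_\tau,1)}$.
Then~$U_\tau$ contains~$a$ or~$b$. Every element of $S\setminus U_\tau$ lies
below~$m_\tau$, hence
\begin{equation}\label{Eq:Prime}
 (a'\vee b')^\perp\in U_\tau\quad\text{for all }a',b'\in S\setminus U_\tau\,.
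\end{equation}

Set $N=|C|$ and $\eps=1/(2N)$. In the real vector space with basis consisting of
the elements of~$C$ and of one vector~$t_\tau$ for each task~$\tau$, we set
\begin{equation}\label{Eq:ztau}
 z_\tau^{\pm}=e-\eps\sum_{q\in Q_\tau}q\pm t_\tau\,,
 \quad\text{for each task }\tau=(e,a,b)\,.
\end{equation}
Let~$E$ consist of~$C$ and all the~$z_\tau^\pm$. The form with value~$1$ on~$C$
and~$0$ on each~$t_\tau$ is positive on~$E$, so~$E$ is a configuration. For
$c\in S$, set
\[
 \bu_c=\setm{e\in C}{c\in U_e}\cup\setm{z_\tau^+,z_\tau^-}{c\in U_\tau}
 \quad\text{and}\quad\bv_c=\bu_{c^\perp}\,.
\]

\begin{claim}
Each set $\bu_c$ is open.
\end{claim}

\begin{cproof}
The singleton $\set{z_\tau^\pm}$ is the cap of the form with value~$-1$ on~$C$,
$\pm2$ on~$t_\tau$, and~$0$ on the other basis vectors. It is thus sufficient to
prove that $\bu_c\cap C$ is a cap. Pick a descent $e_1,\dots,e_r$ for~$c$; it is
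contained in~$\bu_c$ by Claim~\ref{Cl:Descent}. Define a form~$f$, vanishing on
all~$t_\tau$, by
\[
 f(e)=\begin{cases}
 (4N)^{r+1-i}\,,&\text{if }e=e_i\,,\\
 1\,,&\text{if }e\in(\bu_c\cap C)\setminus\set{e_1,\dots,e_r}\,,\\
 -1\,,&\text{if }e\in C\setminus\bu_c\,.
 \end{cases}
\]
We verify that $f(z_\tau^\pm)<0$ for each task $\tau=(e,a,b)$. If
$e\notin\bu_c$, then $f(z_\tau^\pm)\leq-1+\eps N<0$.

Now let $e\in\bu_c$. If~$e$ belongs to the descent, define~$i$ by $e=e_i$;
otherwise set $i=r$. In both cases $d_i^\perp\in U_e$. As
$(a\vee b)^\perp\notin U_e$, we get $a\vee b\nleq d_i$, say $a\nleq d_i$. By
Claim~\ref{Cl:Descent}, $a\in U_{e_k}$ for some $k\leq i$. Then $e_k\in Q_\tau$,
and $e_k\neq e$ because $a\notin U_e$. Therefore $f(e_k)\geq4Nf(e)$, and
\[
 f(z_\tau^\pm)\leq f(e)-\eps\bigl(4Nf(e)-N\bigr)=\tfrac12-f(e)<0\,.\qedhere
\]
\end{cproof}

We now check the hypotheses of Lemma~\ref{L:Emb}. If $a\leq b$, then~$a$
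and~$b^\perp$ are orthogonal, so $\bu_a\cap\bv_b=\es$ by Claim~\ref{Cl:Anti}. If
$a\nleq b$, then Claim~\ref{Cl:Descent}, applied to a descent for~$b^\perp$,
yields an element of $\bu_a\cap\bv_b$. This proves~(i).

For~(ii), let $e\in E$ lie outside $\bu_a\cup\bu_b\cup\bv_{a\vee b}$.
By~\eqref{Eq:Prime}, $e\in C$, so $\tau=(e,a,b)$ is a task.
By~\eqref{Eq:ztau}, $e$ is a positive combination of~$z_\tau^+$, $z_\tau^-$, and
the elements of~$Q_\tau$. All of these belong to $\bu_a\cup\bu_b$, which
proves~(ii). Condition~(iii) is~(ii) applied to~$a^\perp$ and~$b^\perp$.

The map~$\eta$ given by Lemma~\ref{L:Emb} satisfies
$\eta(a)^\perp=\cl\bu_{a^\perp}=\eta(a^\perp)$. Finally, $\bu_0=\es$ by
Claim~\ref{Cl:Anti}, so~$\eta$ preserves the bounds.
\end{proof}

Together with Proposition~\ref{P:OSD}, the case $S=L$ gives the following.

\begin{corollary}\label{C:Finite}
For a finite ortholattice~$L$, the following are equivalent:
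\begin{enumerate}
\item $L$ embeds, as an ortholattice, into a completed poset of regions.
\item $L$ embeds, as an ortholattice, into $\Reg(P,\gf)$ for some finite convex
geometry $(P,\gf)$.
\item $L$ satisfies \OSD.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{C:Universal}
A universal sentence in the language $(\vee,\wedge,\perp,0,1)$ holds in all
completed posets of regions iff it holds in all ortholattices satisfying \OSD.
The set of those sentences is decidable.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{P:OSD}. Suppose that the sentence fails at
some tuple in an ortholattice satisfying \OSD. Let~$S$ consist of~$0$, $1$, the
values at that tuple of all subterms of the sentence, and their
orthocomplements. The sentence then fails in the ortholattice $\Reg E$ given by
Theorem~\ref{T:Ortho}. The proof of that theorem bounds~$|E|$ by a computable
function of~$|S|$. Hence it suffices to test the sentence in the ortholattices
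satisfying \OSD\ up to a computable size.
\end{proof}

\begin{corollary}\label{C:NoQI}
A lattice quasi-identity that holds in all completed posets of regions holds in
all lattices.
\end{corollary}

\begin{proof}
Let~$K$ be any lattice. Exchanging the two summands, and the two bounds, makes
$K\parallel K^{\mathrm{op}}$ an ortholattice. Nonzero orthogonal elements~$x$
and~$y$ lie in different summands, so $x\vee z=y\vee z$ forces $z=1$. Hence
\OSD\ holds, and Corollary~\ref{C:Universal} applies.
\end{proof}

\section{Representing finite lattices by regions}\label{S:Regions}

If the orthocomplementation is ignored, a much smaller configuration is
sufficient, and every element can be represented by an actual region.

\begin{theorem}\label{T:Regions}
For every finite lattice~$L$, there is a configuration~$E$ in dimension
$|\Ji L|+|\Mi L|$ such that the following statements hold.
\begin{enumerate}
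\item $L$ embeds into an interval of $\Reg E$ all of whose elements are regions.
\item If~$L$ is pseudocomplemented, then there is a zero-preserving lattice
embedding of~$L$ into $\Reg E$ all of whose values are regions.
\end{enumerate}
\end{theorem}

The assumption in~(ii) is necessary, because a $0$-sublattice of a finite
pseudocomplemented lattice is pseudocomplemented.

\begin{proof}
Set $J=\Ji L$, $M=\Mi L$, and $N=|J|+|M|$, and pick $\eps>0$ with $\eps N<1$.
Let~$E$ consist of basis vectors~$p_j$ and~$q_m$ of~$\RR^N$, for $j\in J$ and
$m\in M$, together with
\[
 z_j=p_j-\eps\sum_{m\in M,\ j\nleq m}q_m\quad\text{and}\quad
 w_m=q_m-\eps\sum_{j\in J,\ j\nleq m}p_j\,.
\]
The sum of all coordinates is positive on~$E$. For $A\subseteq C\subseteq J$ and
$B\subseteq M$, set
\[
 [A,B,C]=\setm{p_j}{j\in A}\cup\setm{q_m}{m\in B}\cup\setm{z_j}{j\in C}\,.
\]

\begin{sclaim}
The set $[A,B,C]$ is a cap, provided that
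\begin{itemize}
\item[(a)] for each $j\in J\setminus A$ there is $m\in M\setminus B$ with
$j\nleq m$;
\item[(b)] for each $m\in B$ there is $j\in A$ with $j\nleq m$.
\end{itemize}
\end{sclaim}

\begin{cproof}
Let~$K$ be large and let $\delta>0$ be small. Let $f(p_j)$ be~$K$ for $j\in A$,
$-\delta$ for $j\in C\setminus A$, and~$-1$ for $j\notin C$. Let $f(q_m)$
be~$\delta$ for $m\in B$ and~$-1$ for $m\notin B$. For $j\notin C$ and
$m\notin B$, both $f(z_j)$ and $f(w_m)$ are at most $-1+\eps N<0$. For $j\in A$
we get $f(z_j)\geq K-\delta>0$. For $j\in C\setminus A$, (a) gives
$f(z_j)\geq-\delta+\eps(1-N\delta)>0$. For $m\in B$, (b) gives
$f(w_m)\leq\delta-\eps(K-N)<0$.
\end{cproof}

For $a\in L$, set $A_a=\setm{j\in J}{j\leq a}$ and $B_a=\setm{m\in M}{a\nleq m}$.
These sets satisfy~(a) and~(b). To prove~(i), set $C_a=J$. To prove~(ii), choose
an atom $\alpha_j\leq j$ for each $j\in J$ and set
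$C_a=\setm{j\in J}{\alpha_j\leq a}$. Atoms being join-prime in the second case,
both choices satisfy
\[
 A_a\subseteq C_a\,,\quad C_{a\vee b}=C_a\cup C_b\,,\quad
 C_{a\wedge b}=C_a\cap C_b\,.
\]
We apply Lemma~\ref{L:Emb} to the caps $\bu_a=[A_a,B_a,C_a]$ and their
complements~$\bv_a$. Its first condition is clear. An element of
$\bu_{a\vee b}\setminus(\bu_a\cup\bu_b)$ has the form~$p_j$ with
$j\leq a\vee b$. It is a positive combination of~$z_j$ and of the~$q_m$ with
$j\nleq m$, all of which lie in $\bu_a\cup\bu_b$. Dually, an element of
$\bv_{a\wedge b}\setminus(\bv_a\cup\bv_b)$ has the form~$q_m$ with
$a\wedge b\leq m$. It is a positive combination of~$w_m$ and of the~$p_j$ with
$j\nleq m$, all of which lie in $\bv_a\cup\bv_b$. Hence $a\mapsto\bu_a$ is a
lattice embedding. In case~(ii), $\bu_0=\es$.

In case~(i), let $\bx\in\Reg E$ lie between~$\bu_0$ and~$\bu_1$. The open set
$\tin\bx$ contains every~$z_j$ and no~$w_m$, so it has the form $[A,B,J]$, and
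its openness implies~(b). Let~$A'$ be obtained by adding to~$A$ each~$j$ for
which~(a) fails. Then $[A',B,J]$ lies between $\tin\bx$ and its closure~$\bx$.
By the Claim it is a cap, thus it is closed, and thus it is equal to~$\bx$.
\end{proof}

\section{Quasi-identities in fixed dimension}\label{S:Mn}

Denote by~$\sM_n$ the lattice of length two with~$n$ atoms.
Theorem~\ref{T:Regions} represents~$\sM_n$ in dimension~$2n$. The next result
shows that dimension at least $n-1$ is needed.

\begin{theorem}\label{T:Mn}
Let~$E$ be a configuration in~$\RR^d$, where $d\geq1$. Then $\Reg E$ satisfies
the following quasi-identity, which fails in~$\sM_{d+2}$:
\[
 \bigl(a_i\wedge a_k=x\text{ and }a_i\vee a_k=y
 \text{ whenever }0\leq i<k\leq d+1\bigr)\ \Longrightarrow\ a_0\leq x\,.
\]
\end{theorem}

\begin{proof}
View~$E$ as a subset of an affine space of dimension $d-1$. Suppose that
$\ba_i,\bx,\by\in\Reg E$ satisfy the premise and that
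$\ba_0\not\subseteq\bx$. As~$\ba_0$ is the closure of a union of caps, there is
a minimal cap $\bh\subseteq\ba_0$ not contained in~$\bx$. We may define~$\bh$ by
an affine function that is one-to-one on~$E$. Subtracting a suitable constant,
we obtain a cap of the form $\bh\setminus\set{p}$ with $p\in\bh$. By minimality,
$\bh\setminus\set{p}\subseteq\bx$. It follows that $p\notin\ba_i$ for each
$i>0$, for otherwise $\bh\subseteq\ba_0\wedge\ba_i=\bx$.

By Carath\'eodory's Theorem, $p\in\conv X$ for a set~$X$ of at most~$d$ extreme
points of~$\by$. Each of $\ba_1,\dots,\ba_{d+1}$ omits a point of~$X$, so two of
them omit the same point. This is impossible, since their join is~$\by$.
\end{proof}

\section{Semidistributive lattices in dimension five}\label{S:Five}

We shall encode a semidistributive lattice by two orderings on one set, unfold
both orderings into forests, and draw each forest in a plane.

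\begin{definition}
A \emph{model} of a finite poset~$P$ in~$\RR^d$ consists of points
$u_p\in\RR^d$ and affine functions~$f_p$ on~$\RR^d$, for $p\in P$, such that
for all $p,q,r\in P$,
\begin{enumerate}
\item $f_p(u_q)>0$ if $q\leq p$, and $f_p(u_q)<0$ otherwise;
\item $q<r$ implies that $f_p(u_q)>f_p(u_r)$.
\end{enumerate}
We call~$P$ a \emph{forest} if each ${\uparrow}p=\setm{r\in P}{r\geq p}$ is a
chain. Orderings~$\leq_1$ and~$\leq_2$ on the same set are \emph{disjoint} if
there are no $p,q$ with $q<_1p$ and $q<_2p$.
\end{definition}

Every finite poset has a model in~$\RR^P$. Indeed, let~$f_p$ be the $p$th
coordinate, choose a strictly isotone map $h\colon P\to(0,1)$, and let
$f_p(u_q)$ be $1-h(q)$ if $q\leq p$ and $-h(q)$ otherwise. For forests, two
dimensions are enough.

\begin{lemma}\label{L:Forest}
Every finite forest has a model in~$\RR^2$.
\end{lemma}

\begin{proof}
Fix a bijection $\nu\colon P\to\set{1,\dots,N}$ and a small $\delta>0$. Set
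$\delta_k=\delta^{3^k}$, call $\ell(p)=|{\uparrow}p|$ the \emph{level} of~$p$,
and define
\[
 x_p=\sum_{r\geq p}\nu(r)\,\delta_{\ell(r)}\,,\qquad
 h_p=\delta_{\ell(p)}^{5/2}\,,\qquad u_p=(x_p,\,x_p^2+h_p)\,.
\]
The affine function $f_p(x,y)=2h_p-x_p^2+2x_px-y$ satisfies
\[
 f_p(u_q)=2h_p-h_q-(x_q-x_p)^2\,.
\]
The following estimates hold for all sufficiently small~$\delta$. Each~$x_p$
lies in $[0,1]$, and
\begin{equation}\label{Eq:Close}
 q<r\ \Longrightarrow\
 \bigl(h_q<h_r/3\text{ and }|x_q-x_r|\leq N^2\delta_{\ell(r)}^3<h_r/3\bigr)\,.
\end{equation}
It follows that $f_p(u_q)>0$ if $q\leq p$, and that $f_p(u_q)<0$ if $q>p$.
If~$p$ and~$q$ are incomparable, then there is a least level~$k$ at which the
chains~${\uparrow}p$ and~${\uparrow}q$ have distinct elements, and
$k\leq\ell(p)$. Hence $|x_q-x_p|\geq\delta_k-N^2\delta_k^3\geq\delta_{\ell(p)}/2$,
and so $f_p(u_q)<2h_p-\delta_{\ell(p)}^2/4<0$. Finally, if $q<r$, then
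\eqref{Eq:Close} gives $f_p(u_q)-f_p(u_r)\geq h_r-h_q-2|x_q-x_r|>0$.
\end{proof}

\begin{lemma}\label{L:TwoOrders}
Let~$\leq_1$ and~$\leq_2$ be disjoint orderings on a finite set~$P$, with models
in~$\RR^{d_1}$ and~$\RR^{d_2}$. Then there is a configuration
$E=P\sqcup Z\sqcup W$ in $\RR^{1+d_1+d_2}$ such that
\begin{enumerate}
\item $Z\cup A$ is open for each lower subset~$A$ of $(P,\leq_1)$, and
$W\cup B$ is open for each lower subset~$B$ of $(P,\leq_2)$;
\item $q\leq_1p$ implies $p\in\cl(W\cup\set{q})$, and
$q\leq_2p$ implies $p\in\cl(Z\cup\set{q})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_p,f_p)$ and $(u'_p,f'_p)$ be the two models. Identify each $p\in P$ with
the vector $(1,u_p,u'_p)$, and view~$f_p$ as a linear form in the first $1+d_1$
coordinates. For $\lambda<1$ close to~$1$, set
\[
 W=\setm{p-\lambda q}{q<_1p}\quad\text{and}\quad
 Z=\setm{p-\lambda q}{q<_2p}\,.
\]
The first coordinate~$\theta$ is positive on~$E$, and~(ii) is immediate.

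By condition~(ii) in the definition of a model, each~$f_p$ is negative on~$W$
when~$\lambda$ is close enough to~$1$. Thus the cap of~$f_p$ contains~$p$ and is
contained in $Z\cup\setm{q}{q\leq_1p}$. For the first half of~(i), it remains to
prove that~$Z$ is open. Fix $K>0$ larger than all $f_p(q)$, and let $q<_2p$. By
disjointness, $q\nleq_1p$, so $f_p(p)-f_p(q)>0$. The form $f_p-K\theta$ is
negative on $P\cup W$. Its value at $p-\lambda q$ is
$f_p(p)-\lambda f_p(q)-K(1-\lambda)$, which is positive for~$\lambda$ close
enough to~$1$. Hence~$Z$ is a union of caps. The second half of~(i) is
symmetric.
\end{proof}

\begin{theorem}\label{T:Five}
The following statements hold, for every finite semidistributive lattice~$L$.
\begin{enumerate}
\item $L$ embeds into $\Reg E$, for some configuration~$E$ in~$\RR^5$.
\item $L$ is isomorphic to an interval of $\Reg E$, for some configuration~$E$
in dimension $2|\Ji L|+1$.
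\end{enumerate}
\end{theorem}
```

```latex
\begin{proof}
Set $J=\Ji L$. For $j\in J$, with lower cover~$j_*$, there is a largest element
$\kappa(j)$ above~$j_*$ and not above~$j$, and the map~$\kappa$ is one-to-one
(cf. \cite[Chapter~2]{FJN} or~\cite{RST}). For all $a,b\in L$,
\begin{equation}\label{Eq:Kappa}
 a\nleq b\ \Longleftrightarrow\
 (\exists j\in J)\bigl(j\leq a\text{ and }b\leq\kappa(j)\bigr)\,;
\end{equation}
for the direct implication, take~$j$ minimal with $j\leq a$ and $j\nleq b$. Let
$k\leq_1j$ hold if $k\leq j$, and let $k\leq_2j$ hold if
$\kappa(j)\leq\kappa(k)$. These orderings on~$J$ are disjoint, as $k<_1j$ and
$k<_2j$ would give $k\leq j_*\leq\kappa(j)\leq\kappa(k)$.

\begin{sclaim}
Let~$P$ and~$E$ be as in Lemma~\textup{\ref{L:TwoOrders}}. Suppose that
$\pi\colon P\to J$ is surjective and maps $\setm{q}{q\leq_ip}$ onto
$\setm{k}{k\leq_i\pi(p)}$, for all $p\in P$ and $i\in\set{1,2}$. Then~$L$ embeds
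into $\Reg E$.
\end{sclaim}

\begin{cproof}
We apply Lemma~\ref{L:Emb} to the open sets
\[
 \bu_a=Z\cup\setm{p\in P}{\pi(p)\leq a}\,,\qquad
 \bv_a=W\cup\setm{p\in P}{a\leq\kappa(\pi(p))}\,.
\]
Its first condition is~\eqref{Eq:Kappa}. Let $p\in P$ and $j=\pi(p)$. Suppose
that $p\notin\bv_{a\vee b}$, say $a\nleq\kappa(j)$. By~\eqref{Eq:Kappa}, there
is $k\leq_2j$ with $k\leq a$. Hence some $q\leq_2p$ belongs to~$\bu_a$, and so
$p\in\cl\bu_a$. Now suppose that $p\notin\bu_{a\wedge b}$, say $j\nleq a$.
By~\eqref{Eq:Kappa}, there is $k\leq_1j$ with $a\leq\kappa(k)$. Hence some
$q\leq_1p$ belongs to~$\bv_a$, and so $p\in\cl\bv_a$.
\end{cproof}

(i). Let~$P$ be the set of all pairs $p=(p_1,p_2)$, where~$p_i$ is a nonempty
chain of $(J,\leq_i)$ and the two chains have the same least element. We denote
that element by~$\pi(p)$. Fix a linear ordering~$\prec$ of~$P$, and let $q<_ip$
hold if either~$p_i$ is a proper upper segment of~$q_i$, or $p_i=q_i$ and
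$q\prec p$. The upper segments of a chain are nested, so both $(P,\leq_i)$ are
forests.

The map~$\pi$ is surjective, and isotone for both orderings. If $k<_1\pi(p)$,
then $(p_1\cup\set{k},\set{k})<_1p$, and similarly for~$<_2$. Thus~$\pi$ is as
in the Claim. Finally, suppose that $q<_1p$ and $q<_2p$. The orderings on~$J$
being disjoint, $\pi(q)=\pi(p)$. This forces $q_1=p_1$ and $q_2=p_2$, a
contradiction. By Lemmas~\ref{L:Forest} and~\ref{L:TwoOrders}, the Claim applies
in dimension $1+2+2=5$.

(ii). Apply the Claim with $P=J$, $\pi$ the identity, and both models
in~$\RR^J$. Let $\bx\in\Reg E$ lie between $\eta(0)=\cl Z$ and
$\eta(1)=E\setminus W$. Then $\tin\bx=Z\cup A$ for some $A\subseteq J$. By
Lemma~\ref{L:TwoOrders}(ii), $A$ is a lower subset for~$\leq_1$. Hence
$\bx=\eta(0)\vee\bigvee_{j\in A}\eta(j)$ belongs to the range of~$\eta$.
\end{proof}

\section{No nontrivial identity in dimension four}\label{S:Four}

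Refuting an identity requires less than an embedding, and this allows us to save
one dimension. For lattice terms~$a$ and~$b$, we write $a\leq b$ if that
inequality holds in all lattices. We shall use Whitman's description of this
relation \cite[Chapter~1]{FJN}: variables are join-prime and meet-prime, and
$a_1\wedge a_2\leq b_1\vee b_2$ implies that either $a_i\leq b_1\vee b_2$ or
$a_1\wedge a_2\leq b_i$ for some~$i$.

\begin{theorem}\label{T:Four}
For all lattice terms $s\nleq t$, there is a configuration~$E$ in~$\RR^4$ such
that $\Reg E$ fails the inequality $s\leq t$.
\end{theorem}

\begin{proof}
We define a finite rooted tree~$P$, whose nodes are labeled by pairs $(a,b)$ of
terms with $a\nleq b$. The root has label $(s,t)$. A node with label $(a,b)$ has
a \emph{left child} labeled $(a',b)$ for each immediate subterm~$a'$ of~$a$ with
$a'\nleq b$, and a \emph{right child} labeled $(a,b')$ for each immediate
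subterm~$b'$ of~$b$ with $a\nleq b'$.

Call \emph{rows} the connected components that remain when only the edges to
right children are kept. Define \emph{columns} in the same way, with left
children. The first term of the label is constant on each row, and we call it
the label of that row. Likewise, each column is labeled by a second term.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Disks}
There is a configuration $E=P\sqcup Z\sqcup W$ in~$\RR^4$ such that
\begin{itemize}
\item[(a)] $Z\cup R$ is open for each row~$R$, $W\cup C$ is open for each
column~$C$, and both~$Z$ and~$W$ are open;
\item[(b)] $p\in\cl(Z\cup\set{q})$ if~$q$ is a left child of~$p$, and
$p\in\cl(W\cup\set{q})$ if~$q$ is a right child of~$p$.
\end{itemize}
\end{claim}

\begin{cproof}
Consider the graph whose vertices are the rows and the columns, with one edge
for each node, joining its row to its column. This graph is a tree, because each
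child shares exactly one of these two vertices with its parent and creates the
other. We can therefore represent the vertices by closed disks in~$\RR^2$ with
disjoint interiors, two disks being tangent iff the vertices are adjacent: add
the leaves one at a time, as small disks. Let~$x_p$ be the point of tangency
corresponding to $p\in P$, and set $v_p=(1,x_p,\|x_p\|^2)\in\RR^4$.

For a row or column~$D$, whose disk has center~$c$ and radius~$\rho$, let~$f_D$
be the linear form such that $f_D(1,x,\|x\|^2)=\rho^2-\|x-c\|^2$ for all~$x$.
Then $f_D(v_p)$ is zero if $p\in D$ and negative otherwise. No two of these
forms are proportional. Choose $\eps\in(0,1)$ so small that
\begin{equation}\label{Eq:Eps}
 f_D(v_p-\eps v_q)<0\quad\text{for all }D\text{ and all }p,q\in P
 \text{ with }p\notin D\,.
\end{equation}
Set $h_p=(2/\eps)^n$, where~$n$ is the depth of~$p$ in~$P$. If~$p$ has row~$R$
and column~$C$, pick $y_p\in\RR^4$ with $f_R(y_p)=f_C(y_p)=h_p$. For a small
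$\gamma>0$, we identify~$p$ with $v_p+\gamma y_p$. We let~$Z$ (resp., $W$)
consist of the vectors $p-\eps q$, where~$q$ is a left (resp., right) child
of~$p$. The first coordinate~$\theta$ is positive on~$E$, and~(b) holds.

Let~$R$ be a row. For small~$\gamma$, the cap of~$f_R$ meets~$P$ exactly in~$R$.
Let $p-\eps q\in W$. If $p\notin R$, then $f_R(p-\eps q)<0$ by~\eqref{Eq:Eps}.
If $p\in R$, then $q\in R$ as well, and $f_R(p-\eps q)=-\gamma h_p<0$. Hence the
cap of~$f_R$ lies between~$R$ and $Z\cup R$.

Now let~$q$ be a left child of $p\in R$. Then $q\notin R$, so
$f_R(v_p-\eps v_q)>0$, and so the form $g=f_R-\delta\theta$ is positive on
$v_p-\eps v_q$ for some $\delta>0$. When $\gamma=0$, the form~$f_R$ is
nonpositive on $P\cup W$, thus~$g$ is negative there. For small $\gamma>0$, the
cap of~$g$ therefore contains $p-\eps q$ and is contained in~$Z$. This proves
that~$Z$ and $Z\cup R$ are open. The argument for~$W$ and the columns is
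symmetric.
\end{cproof}

Assign to each variable~$\xi$ the closure of the open set~$\bu_\xi$, defined as
the union of~$Z$ and of all rows whose label is below~$\xi$. Denote by~$[r]$ the
resulting value of a term~$r$ in $\Reg E$. Observe that $Z\subseteq[r]$ and
$W\subseteq[r]^\perp$.

\begin{claim}\label{Cl:Rows}
If a row~$R$ has label $a\leq r$, then $R\subseteq[r]$. If a column~$C$ has
label $b\geq r$, then $C\subseteq[r]^\perp$.
\end{claim}

\begin{cproof}
We prove the first statement by induction on the sum of the lengths of~$a$
and~$r$. It holds by definition if~$r$ is a variable. If $r=r_1\wedge r_2$, then
the open set $Z\cup R$ is contained in both~$[r_i]$, thus in their meet. Let
$r=r_1\vee r_2$. We may assume that $a\nleq r_1$ and $a\nleq r_2$, so~$a$ is not
a variable. Let $p\in R$ have label $(a,b)$. There is an immediate subterm~$a'$
of~$a$ with $a'\leq r$ and $a'\nleq b$: this is clear if~$a$ is a join, and it
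follows from Whitman's condition if~$a$ is a meet. The corresponding left child
of~$p$ belongs to~$[r]$ by the induction hypothesis, so $p\in[r]$ by
Claim~\ref{Cl:Disks}(b).

The induction step for the second statement is symmetric, by de Morgan's rules.
If~$r$ is a variable~$\xi$, then no node has a label $(a,b)$ with
$a\leq\xi\leq b$. Hence the open set $W\cup C$ is disjoint from~$\bu_\xi$, thus
from~$[\xi]$, and so $C\subseteq[\xi]^\perp$.
\end{cproof}

By Claims~\ref{Cl:Disks}(a) and~\ref{Cl:Rows}, the root belongs both to
$\tin[s]$ and to $[t]^\perp=E\setminus\tin[t]$. Therefore
$[s]\not\subseteq[t]$.
\end{proof}

\section{A nontrivial identity in dimension three}\label{S:Three}

Throughout this section we fix a configuration~$E$ in~$\RR^3$, viewed as a
finite subset of a plane, and we set $V=\partial E$. For each $v\in V$, both
$\set{v}$ and its complement are caps. It follows that $\bx\mapsto\bx\cap V$ is
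a lattice homomorphism from $\Reg E$ to the powerset of~$V$. The next lemma is a
Carath\'eodory-type property of its fibers.

\begin{lemma}\label{L:Gaps}
Let $\by_0,\dots,\by_4\in\Reg E$ have the same intersection~$Z$ with~$V$. Then
every cap~$\bh$ contained in $\by=\bigvee_i\by_i$ is contained in the join of
four of the~$\by_i$.
\end{lemma}

\begin{proof}
As~$\by$ is the closure of $\bigcup_i\tin\by_i$, each $p\in\partial\by$ belongs
to a cap~$\bh_p$ contained in some~$\by_i$. This settles the case where
$|\partial\by|\leq2$, so we may assume that $\conv\by$ is a polygon. Its vertex
set~$\partial\by$ contains~$Z$, and we order it cyclically, counterclockwise.
Every nonempty cap meets~$V$. Hence
\begin{equation}\label{Eq:Interval}
\begin{gathered}
 \text{every nonempty cap contained in $\by$ meets $\partial\by$}\\
 \text{in a cyclic interval that contains a point of $Z$.}
\end{gathered}
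\end{equation}

A \emph{gap} is a maximal nonempty interval $G=\set{p_1,\dots,p_r}$
of~$\partial\by$ disjoint from~$Z$. It is preceded by some $z\in Z$ and followed
by some $z'\in Z$, possibly equal. We call these its \emph{neighbors}, and we
set $\Pi_G=\conv(G\cup\set{z,z'})$. The polygon $\conv\by$ is the union of
$\conv Z$ and of all the~$\Pi_G$.

By~\eqref{Eq:Interval}, each~$\bh_{p_k}$ contains either $\set{p_1,\dots,p_k}$
or $\set{p_k,\dots,p_r}$. Taking the last index for which the first case occurs,
together with the next index (omitting either if it does not exist), we find at
most two caps~$\bh_p$ that cover~$G$. Hence $E\cap\Pi_G$ is contained in the
join of two of the~$\by_i$. Since $E\cap\conv Z$ is contained in each~$\by_i$,
it remains to prove that~$\bh$ meets~$\Pi_G$ for at most two gaps~$G$.

This is obvious if $|Z|\leq2$, so suppose that $|Z|\geq3$. If~$\bh$
meets~$\Pi_G$, then it contains a vertex of~$\Pi_G$, thus,
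by~\eqref{Eq:Interval}, a neighbor of~$G$. The gap~$G$ lies beyond the
edge~$zz'$ of $\conv Z$, so that edge is not an edge of $\conv E$. In the cyclic
ordering of~$V$, the successor of~$z$ and the predecessor of~$z'$ therefore lie
outside~$Z$. Now $\bh\cap V$ is a cyclic interval of~$V$ contained in~$Z$. Hence
either~$z$ is its last point or~$z'$ is its first point, which leaves at most
two possibilities for~$G$.
\end{proof}

\begin{theorem}\label{T:Three}
Set $\hat{y}_i=\bigl(y_i\vee(a\wedge b)\vee(a\wedge c)\bigr)\wedge a\wedge(b\vee c)$,
for $0\leq i\leq4$. The identity
\begin{equation}\label{Eq:Id3}
 x\wedge\bigvee_{i=0}^4\hat{y}_i=
 \bigvee_{k=0}^4\Bigl(x\wedge\bigvee_{i\neq k}\hat{y}_i\Bigr)
\end{equation}
is nontrivial, and it holds in the completed poset of regions of every central
arrangement in~$\RR^d$ with $d\leq3$.
\end{theorem}

\begin{proof}
We may assume that $d=3$. In a distributive lattice, every~$\hat{y}_i$ equals
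$a\wedge(b\vee c)$. Hence, under any assignment in $\Reg E$, the values of
the~$\hat{y}_i$ have the same intersection with~$V$. The left hand side
of~\eqref{Eq:Id3} is a join of caps, and by Lemma~\ref{L:Gaps} each of them lies
below a joinand of the right hand side. The converse inequality always holds.

Now let~$K$ be the lattice of subspaces of a vector space with basis
$e_0,\dots,e_4$. In $K\parallel\set{c}$, let~$a$ and~$b$ be the largest and the
least element of~$K$, respectively. Let~$y_i$ be spanned by~$e_i$ and let~$x$ be
spanned by $e_0+\cdots+e_4$. Then $\hat{y}_i=y_i$, so the left hand side
of~\eqref{Eq:Id3} is~$x$ while the right hand side is~$b$.
\end{proof}

\begin{remark}\label{Rk:FourOrFive}
Finite semidistributive lattices generate the variety of all lattices
(Day~\cite{Day}), so one of them fails~\eqref{Eq:Id3}. Hence the dimension in
Theorem~\ref{T:Five}(i) cannot be lowered to three.
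\end{remark}

\section{Open problems}\label{S:Pbs}

The interval constructed in Theorem~\ref{T:Regions}(i) is a lattice, but the
proof does not show that the whole poset of regions is one.

\begin{problem}
Does every finite lattice embed into a poset of regions that is itself a
lattice?
\end{problem}

By Theorem~\ref{T:Mn}, the dimension would have to be unbounded. Our second
problem asks about the only value left undecided by Theorem~\ref{T:Five} and
Remark~\ref{Rk:FourOrFive}.

\begin{problem}
Does every finite semidistributive lattice embed into the completed poset of
regions of a central arrangement in~$\RR^4$?
\end{problem}

Theorem~\ref{T:Four} shows that a negative answer could not be witnessed by an
identity.

\begin{problem}
Is the equational theory of the completed posets of regions of central
arrangements in~$\RR^3$ decidable?
\end{problem}

\end{document}
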